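# Lie groups of holomorphic automorphisms of Danielewski surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kutzschebauch and Lind classified the connected Lie groups acting by compositions of overshears on a Danielewski surface $xy=p(z)$ with $\deg p\ge4$. We remove the overshear hypothesis and treat all degrees $\ge2$. We determine which connected Lie groups act effectively by holomorphic automorphisms, and we give normal forms for all non-abelian actions. We also extend the theorem of Kutzschebauch and Lind to its optimal range $\deg p\ge3$ and find its replacement in degree $2$.

## 1. Introduction

Let $p$ be a polynomial of degree $d\ge2$ with simple roots, and let
$$D_p=\{xy=p(z)\}\subset\mathbb C^3.$$
We write maps and vector fields in the coordinates $(x,z)$ of the dense open set $\{x\ne0\}\cong\mathbb C^*\times\mathbb C$. In the theorems below, Lie groups are real, and actions are continuous, effective, and by holomorphic automorphisms.

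Let $O_1$ be the group of overshears
$$(x,z)\mapsto\bigl(x,\;e^{a(x)}z+b(x)\bigr),\qquad a,b\text{ entire},\quad a(0)=b(0)=0.$$
Let $O_2$ be its conjugate under $x\leftrightarrow y$, and let $\mathrm{OS}(D_p)$ be the group generated by $O_1$ and $O_2$. Let $T\cong\mathbb C^*$ be the group of maps $(\lambda x,\lambda^{-1}y,z)$. Its generator is $E=x\partial_x$.

### Previous results

For $d\ge4$, Andrist, Kutzschebauch and Lind [AKL] proved that $\mathrm{OS}(D_p)=O_1*O_2$. Kutzschebauch and Lind [KL, Theorem 1.3] deduced that, for $d\ge4$, a connected Lie group acting by elements of $\mathrm{OS}(D_p)$ is isomorphic to $\mathbb R^k$ and is conjugate into $O_1$, up to exchanging $x$ and $y$. The overshear hypothesis is restrictive: it excludes even $T$.

In the algebraic category, Flenner and Zaidenberg [FZ] classified normal affine surfaces with an algebraic group action having an open orbit. The algebraic $\mathbb C^*$-action on $D_p$ is unique up to automorphism [FKZ], and Leuenberger [L] classified the complete algebraic vector fields on $D_p$. I know of no earlier classification of Lie group actions on $D_p$ without an overshear or algebraicity hypothesis.

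### New results

**Theorem A.** *Let $d\ge2$, and let a connected Lie group $G$ act on $D_p$ by arbitrary holomorphic automorphisms.*

**(1)** *If $G$ is non-abelian, there are a polynomial $q$ of degree $d$ with simple roots and a biholomorphism $D_p\to D_q$ conjugating $G$ into one of the following groups:*

- **(I)** $(x,z)\mapsto(\lambda x,\ z+f(x))$;
- **(II)** $(x,z)\mapsto\bigl(\lambda x\,e^{-nf(x^mz^n)},\ z\,e^{mf(x^mz^n)}\bigr)$, *for fixed coprime integers $m\ge1$, $n\ge0$;*
- **(III)** $SO_3(\mathbb C)$ *acting linearly, where $d=2$ and $q=z^2-1$.*

*In (I) and (II), $\lambda$ ranges over $\mathbb C^*$ and $f$ over $\operatorname{span}_{\mathbb C}\{t^r:r\in S\}$, for a fixed finite nonempty set $S$ of positive integers. The vector fields of $G$ span the Lie algebra of the listed group over $\mathbb C$.*

**(2)** *If $G$ is abelian, any two of its vector fields are linearly dependent over $\mathbb C$ at every point, and $G\cong\mathbb R^k$ or $G\cong S^1\times\mathbb R^k$. In the second case a biholomorphism $D_p\to D_q$ conjugates $G$ into*
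$$H=\{(x,z)\mapsto(xe^{h(z)},z):h\text{ entire}\}.$$

The groups (I), (II) and $H$ do act on every $D_q$. Indeed, a map $(x,z)\mapsto(xe^g,z+xh)$ with $g,h\in\mathcal O(D_q)$ extends holomorphically by
$$y\mapsto e^{-g}\Bigl(y+\frac{q(z+xh)-q(z)}{x}\Bigr).$$

Let $G_N=\mathbb C^*\ltimes\mathbb C^N$, where $\mathbb C^*$ acts with weights $1,\dots,N$.

**Corollary B.** *A connected Lie group acts on $D_p$ if and only if one of the following holds:*

- *it is isomorphic to some $S^1\times\mathbb R^k$;*
- *it has an injective continuous homomorphism into some $G_N$;*
- *$d=2$ and it has an injective continuous homomorphism into $SO_3(\mathbb C)$.*

*In particular, for $d\ge3$ every such group is metabelian.*

**Theorem C.** *Let a Lie group $G$ with finitely many components act on $D_p$ by elements of $\mathrm{OS}(D_p)$.*

**(1)** *If $d\ge3$, then $\mathrm{OS}(D_p)=O_1*O_2$. The group $G$ is isomorphic to $\mathbb R^k$ and is conjugate in $\mathrm{OS}(D_p)$ into $O_1$ or $O_2$.*

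**(2)** *If $d=2$, normalize $p=z^2-1$ and put $L=SO_3(\mathbb C)$, $J=T\ltimes O_1$. Then $\mathrm{OS}(D_p)=L*_{L\cap J}J$, and $G$ is conjugate in $\mathrm{OS}(D_p)$ into $L$ or $J$.*

Both degree bounds are sharp. Theorem C(1) fails for $d=2$ because $L\subset \mathrm{OS}(D_p)$. Theorem A fails for $d=1$, where $D_p\cong\mathbb C^2$.

Two questions are not settled here. We give no normal form for $\mathbb R^k$-actions outside the overshear group; this would include classifying all complete holomorphic vector fields. We also do not decide whether a biholomorphism $D_p\cong D_q$ forces $p$ and $q$ to be affinely equivalent. Corollary B depends on neither question.

The main step is Proposition 4.3: if $A$ and $B\neq0$ are complete vector fields with $[A,B]=B$, then the flow of $A$ is periodic.

## 2. Standard tools

Put $X=D_p$. Vector fields are holomorphic, and *complete* means complete in complex time. The flow of $V$ is $\phi^V_t$.

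**Topology.** The surface $X$ is the Milnor fibre of the $A_{d-1}$ singularity. It is homotopy equivalent to a wedge of $d-1$ two-spheres. Over a smooth arc in the $z$-plane joining two roots of $p$ and avoiding the others, the set $\{|x|=|y|\}$ is a sphere of self-intersection $-2$. The form $\omega=dx\wedge dz/x$ is holomorphic and nowhere zero on $X$.

**Complexification.** Since $X$ contains $\mathbb C^*\times\mathbb C$ as the complement of a curve, every negative plurisubharmonic function on $X$ is constant. On a Stein manifold with this property, a vector field that is complete in real time is complete [Fo]. By Palais's theorem [P], a finite-dimensional Lie algebra spanned by complete fields consists of complete fields and integrates to an action of the corresponding simply connected group.

A continuous Lie group action by holomorphic automorphisms is real analytic [A, §1.6]. Hence the complex span of its vector fields is a finite-dimensional complex Lie algebra of complete fields.

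**Slices** [Sn]. Let a reductive complex Lie group $K$ act holomorphically on $X$. There is a categorical quotient $\pi:X\to X/\!/K$ onto a normal Stein space. Each fibre contains a unique closed orbit $KP$, and the stabilizer $K_P$ is reductive. A $\pi$-saturated neighbourhood of $KP$ is equivariantly biholomorphic to a saturated neighbourhood of the zero section of $K\times_{K_P}N$, where $N=T_PX/T_P(KP)$. If the quotient is a point, then $X\cong K\times_{K_P}N$.

## 3. Periodic vector fields

A nonzero complete field $V$ is *periodic* if $\phi^V_c=\mathrm{id}$ for some $c\in\mathbb C\setminus\{0\}$. Since $X$ contains no compact curves, the periods form a cyclic group. So a multiple of $V$ generates an effective holomorphic $\mathbb C^*$-action.

**Proposition 3.1.** *Every effective holomorphic $\mathbb C^*$-action on $X$ is conjugate, by a biholomorphism $X\to D_q$, to the action of $T$ on $D_q$. Here $q$ is a polynomial of degree $d$ with simple roots.*

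The proof reads off the weights from the intersection form. Fieseler [Fi] used topology in a related way to distinguish the surfaces $x^ny=p(z)$. Degenerating the graph of a flow, as in Step 2, is a familiar device from Morse theory [HL].

*Proof.* **Step 1: local models.** Let $\pi:X\to\Sigma$ be the quotient. A fixed point with two positive or two negative weights would make $\Sigma$ a point and give $X\cong\mathbb C^2$. So the possible slice models are:

- (a) $\mathbb C^*\times_{\mu_m}\mathbb C$, where the cyclic group $\mu_m$ acts faithfully on $\mathbb C$;
- (b) $\mathbb C^2$ with $\lambda(u,v)=(\lambda^au,\lambda^{-b}v)$, where $a,b>0$ are coprime;
- (c) $\mathbb C^2$ with weights $(0,\pm1)$.

Thus $\Sigma$ is a connected open Riemann surface. The points of type (c) form an open and closed subset of $\Sigma$. If there were any, $X$ would be a $\mathbb C$-bundle over $\Sigma$, contradicting $H_2(X)\ne0$. So only (a) and (b) occur.

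Since $X$ is simply connected, $\pi$ lifts to the universal cover of $\Sigma$. The fibres of $\pi$ are connected, so the lift gives a section of that cover. Hence $\Sigma$ is simply connected. It is not a disc, because bounded holomorphic functions on $X$ are constant. Thus $\Sigma=\mathbb C$.

Let $P_i$ be the fixed points, with weights $(a_i,-b_i)$. The fibre through $P_i$ is the union of $C_i^+=\{v=0\}$ and $C_i^-=\{u=0\}$. These curves form a locally finite family.

**Step 2: the intersection form.** Let $W$ be the closure of $\{(\lambda,P,\lambda P):\lambda\ne0\}$ in $\mathbb C\times X\times X$. It can be computed locally over $\Sigma$. In model (a) the action is proper, so $W$ has no points with $\lambda=0$. In model (b), with coordinates $(\lambda,u,v,u',v')$, it is given by
$$u'=\lambda^au,\qquad v=\lambda^bv'.$$
So $W$ is a closed submanifold on which $\lambda$ is a submersion. Its part over $[0,1]$ is a locally finite homology between the diagonal of $X\times X$ and $\sum_i C_i^+\times C_i^-$. Intersecting with $\sigma\times\sigma$, for $\sigma\in H_2(X,\mathbb Z)$, gives
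$$\sigma\cdot\sigma=\sum_i(\sigma\cdot C_i^+)(\sigma\cdot C_i^-).$$

Each fibre of $\pi$ is a principal divisor, so it has intersection number zero with $\sigma$. In model (b) the quotient map is $u^bv^a$, so the fibre through $P_i$ is $a_iC_i^++b_iC_i^-$. Hence
$$\sigma\cdot C_i^+=b_in_i,\qquad \sigma\cdot C_i^-=-a_in_i$$
for integers $n_i$, almost all zero.

By Fourier expansion there is a nonzero holomorphic function $h$ of some weight $k\ne0$. Its divisor consists of components of fibres. Near $P_i$ it is a unit times $u^rv^s$, with $a_ir-b_is=k$. Therefore $0=\sigma\cdot\operatorname{div}h=-k\sum n_i$. We have shown that
$$\sigma\cdot\sigma=-\sum_i a_ib_in_i^2,\qquad \sum_i n_i=0 .$$
Choose $\sigma$ with $\sigma\cdot\sigma=-2$. At least two $n_i$ are nonzero, so there is a fixed point with $a_i=b_i=1$.

**Step 3: the remaining isotropy.** Write $\lambda^*\omega=j(\lambda,\cdot)\,\omega$. The winding number of $\lambda\mapsto j(\lambda,P)$ is independent of $P$ and equals $a_i-b_i$ at $P_i$. By Step 2 it is zero. So $a_i=b_i=1$ for every $i$.

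It also follows that $j=e^\ell$ with $\ell$ holomorphic and $\ell(1,\cdot)=0$. By connectedness,
$$\ell(\lambda\mu,P)=\ell(\lambda,\mu P)+\ell(\mu,P).$$
If $P$ has stabilizer $\mu_m$, then $\ell(\cdot,P)$ restricts to a homomorphism $\mu_m\to\mathbb C$, which must vanish. So $\mu_m$ acts on $T_PX$ with determinant one. It acts trivially on the tangent line of the orbit, and hence trivially on the slice. Thus $m=1$.

**Step 4: coordinates.** Put $z=\pi$. By Step 3, the functions of weight $1$ and of weight $-1$ form two line bundles on $\Sigma=\mathbb C$. They are locally generated by $u,u^{-1}$ in model (a), where $u$ is the coordinate on $\mathbb C^*$, and by $u,v$ in model (b). Choose global generators $x,y$.

Then $xy=q(z)$, where $q$ is entire with simple zeros exactly at the points $\pi(P_i)$. The map $(x,y,z)$ is an equivariant biholomorphism onto $\{xy=q(z)\}$, as one sees in each model.

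The spheres over arcs from one zero of $q$ to the others are independent in homology, as their intersections with the $C_i^+$ show. So $q$ has finitely many zeros. After multiplying $y$ by a zero-free entire function of $z$, we may assume $q$ is a polynomial. Comparing second Betti numbers gives $\deg q=d$. ∎

## 4. Two-dimensional Lie algebras

**Lemma 4.1.** *Let $A,B$ be complete, with $[A,B]\in\mathbb CB$ and $A\wedge B\not\equiv0$. Put $\Omega=\{A\wedge B\ne0\}$ and fix $P_0\in\Omega$. Then $\Omega$ is invariant under both flows, and*
$$\Phi(s,t)=\phi^A_s\phi^B_t(P_0)$$
*is a universal covering $\mathbb C^2\to\Omega$. Its deck group $\Gamma$ is nontrivial.*

*Proof.* The simply connected group with Lie algebra $\langle A,B\rangle$ acts on $X$, and $(s,t)$ are global coordinates on this group. The set $\Omega$ is the union of the open orbits. It is connected, so it is a single orbit, and $\Phi$ is the orbit map.

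If the function $\delta=\omega(A,B)$ has a zero, then $d\delta/\delta$ has a nonzero period on $\Omega$. Otherwise $\Omega=X$, which is not contractible. In neither case is $\Omega\cong\mathbb C^2$. ∎

**Lemma 4.2.** *Commuting complete fields $A,B$ on $X$ satisfy $A\wedge B\equiv0$. Consequently, every nilpotent Lie algebra of complete fields on $X$ is abelian.*

*Proof.* Suppose $A\wedge B\not\equiv0$. Then $\Gamma$ is a nontrivial group of translations, so $\langle A,B\rangle$ contains a periodic field. By Proposition 3.1 we may assume that $X=D_q$ and $\langle A,B\rangle=\langle E,V\rangle$.

The function $Vz$ is $T$-invariant, so $Vz=\beta(z)$ with $\beta$ entire. Since $V$ is complete, so is $\beta(z)\partial_z$ on $\mathbb C$. Hence $\beta$ is affine. The field $V$ commutes with $E$, so it vanishes at the isolated zeros of $E$. Thus $\beta$ vanishes at the $d\ge2$ roots of $q$. So $\beta=0$ and $E\wedge V\equiv0$, a contradiction.

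In a nonzero nilpotent algebra choose a central element $V\ne0$. By the first part, every element is $hV$ with $h$ meromorphic, and centrality gives $Vh=0$. Any two such fields commute. ∎

**Proposition 4.3.** *If $A,B$ are complete fields on $X$ with $[A,B]=B\ne0$, then $A$ is periodic.*

*Proof.* Suppose first that $A\wedge B\equiv0$. On $\{B\ne0\}$ write $A=hB$. Then $Bh=-1$. Along the orbit $t\mapsto\phi^B_t(P)$ the field $A$ lifts to $(h(P)-t)\partial_t$, so $\phi^A_{2\pi i}=\mathrm{id}$.

Now suppose that $A\wedge B\not\equiv0$ and that $A$ is not periodic. We construct a complete field $R$ which, together with $A$, contradicts Lemma 4.2. Use the notation of Lemma 4.1 and put $Z=X\setminus\Omega$.

**Step 1: $\Gamma$ is abelian.** The fields lift to $A=\partial_s$ and $B=e^s\partial_t$. Deck transformations preserve both, so they have the form
$$\gamma_{a,b}(s,t)=(s+a,\ e^at+b).$$
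The normal subgroup $\Gamma_0$ defined by $a=0$ is a discrete group of translations in $t$. It has rank at most one, since $X$ contains no compact curves.

If $\Gamma_0$ is trivial, $\Gamma$ embeds in $\mathbb C$. Otherwise conjugation on $\Gamma_0\cong\mathbb Z$ shows that $e^a=\pm1$ for all elements of $\Gamma$. If $e^a=-1$, then $\gamma_{a,b}^2=\gamma_{2a,0}$, which makes $A$ periodic. So $\Gamma$ consists of translations. In both cases $\Gamma$ is abelian.

**Step 2: the field $R$ on $\Omega$.** Fix a nontrivial $\gamma_{a,b}\in\Gamma$, and put
$$\varepsilon=e^a-1,\qquad u=e^{-s}(\varepsilon t+b),\qquad R=\varepsilon A+uB=\varepsilon\partial_s+(\varepsilon t+b)\partial_t .$$
Every $\gamma_{a',b'}\in\Gamma$ commutes with $\gamma_{a,b}$, which means that $\varepsilon b'=(e^{a'}-1)b$. This identity gives $u\circ\gamma_{a',b'}=u$. So $u$ and $R$ descend to $\Omega$.

We have $u\not\equiv0$, since otherwise $\gamma_{a,b}(s,t)=(s+a,t)$ and $A$ is periodic. The formulas show that $R$ is complete on $\Omega$ and that
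$$Au=-u,\qquad Ru=0,\qquad [A,R]=0,\qquad A\wedge R\not\equiv0. \tag{4.1}$$

**Step 3: $u$ is meromorphic on $X$.** This step is in the spirit of Suzuki's treatment of period functions [Su]. Since $\gamma_{a,b}(s,t)=(s+a,t+e^su)$, the graph of $u$ lies in the analytic set
$$\{(P,\tau)\in X\times\mathbb C:\ \phi^A_a\phi^B_\tau(P)=P\}.$$
This set is not all of $X\times\mathbb C$, because $B\ne0$. So the graph lies in an irreducible component $Y$ of dimension two. The set $Y\setminus(Z\times\mathbb C)$ is irreducible, and hence equals the graph.

The set $Y\cap(Z\times\mathbb C)$ has dimension at most one. So the analytic set of points $P$ with $\{P\}\times\mathbb C\subset Y$ is discrete. At any other $P\in Z$ choose $c$ with $(P,c)\notin Y$. Then $1/(u-c)$ is bounded near $P$ and extends holomorphically. Thus $u$ is meromorphic outside a discrete set, and so on all of $X$ by Levi's extension theorem. In particular $R$ is meromorphic on $X$.

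**Step 4: $R$ has no poles.** Suppose that $R$ has a pole along an irreducible component $C$ of $Z$. Then $u$ has a pole of some order $m\ge1$ along $C$. The field $A$ is tangent to $C$. We work near a general point of $C$, in coordinates $(w,v)$ with $C=\{v=0\}$.

*Case 1: $A$ vanishes on $C$.* Choose $v$ with $u=v^{-m}$. By (4.1), $Av=v/m$. So $A/v$ is holomorphic and transverse to $C$, and we may take $w$ to be a first integral of it. Then $A=\frac1m v\partial_v$. Hence $\phi^A_{2\pi im}$ is the identity on an open set, and therefore on $X$. This is a contradiction.

*Case 2: $A$ does not vanish identically on $C$.* Choose coordinates with $A=\partial_w$. By (4.1), after reparametrizing $v$,
$$u=e^{-w}v^{-m},\qquad R=\rho(v)\,(v\partial_v-m\partial_w),$$
where $\rho$ has a pole at $0$. The coframe dual to $(A,R)$ is
$$\alpha=dw+m\frac{dv}{v},\qquad \beta=\frac{dv}{v\rho(v)}.$$
The form $\beta$ is holomorphic at $v=0$. So on a small circle around $C$ with $w$ constant, $(\alpha,\beta)$ has periods $(2\pi im,0)$.

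The fields $A,R$ commute and are complete on $\Omega$. Hence, for any path $c$ on which they are independent,
$$c(1)=\phi^A_{\int_c\alpha}\,\phi^R_{\int_c\beta}\,(c(0)).$$
Applying this to the small circles shows that $\phi^A_{2\pi im}$ is the identity on an open set. This is again a contradiction.

**Step 5: $R$ is complete on $X$.** By Step 4, $R$ is holomorphic on $X$. For $f=x,y,z$, the series $\sum_n t^nR^nf/n!$ has terms holomorphic on $\mathbb C\times X$. It converges locally uniformly on $\mathbb C\times\Omega$.

Each point of $Z$ has a neighbourhood covered by analytic discs whose boundaries lie in one compact subset of $\Omega$. By the maximum principle, the series therefore converge locally uniformly on $\mathbb C\times X$. By continuity, their sums define a map into $X$ that solves the flow equation of $R$.

So $R$ is complete, and (4.1) contradicts Lemma 4.2. ∎

## 5. Proofs of Theorem A and Corollary B

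**Lemma 5.1.** *Let $V\ne0$ be a complete field on $D_q$ with $[E,V]=kV$, where $k$ is a positive integer. After a translation of $z$ (which changes $q$) and conjugation by an element of $H$, the field $V$ is a constant multiple of $F^{k/m}\Theta$, where $m$ divides $k$ and one of the following holds:*

- (i) $m=1$, $F=x$, $\Theta=\partial_z$;
- (ii) $F=x^mz^n$, $\Theta=mz\partial_z-nx\partial_x$, *with $m\ge1$ and $n\ge0$ coprime.*

*These coordinate changes preserve $E$.*

*Proof.* The functions $Vx$ and $Vz$ have weights $k+1$ and $k$. So
$$V=x^k\bigl(\alpha(z)\,x\partial_x+\beta(z)\,\partial_z\bigr)$$
with $\alpha,\beta$ entire. We have $\beta\not\equiv0$, because the equation $\dot x=cx^{k+1}$ is incomplete for $c\ne0$.

Since $\omega(E,V)=x^k\beta(z)$, the open orbit of Lemma 4.1 is $\Omega=\mathbb C^*\times\{\beta\ne0\}$. Let $(x(t),z(t))$ be any trajectory of $V$ in $\Omega$. By Lemma 4.1, the map $(s,t)\mapsto(e^sx(t),z(t))$ covers $\Omega$. Using $s+\log x(t)$ as first coordinate, we see that $t\mapsto z(t)$ is a covering $\mathbb C\to\{\beta\ne0\}$. There are therefore two cases.

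*The function $\beta$ has no zero.* Then $z(t)$ is affine, so $V(Vz)=0$. Write $\beta=e^{kh}$ and take $xe^{h(z)}$ as the new $x$. Now $Vz=x^k$ and $V(x^k)=0$. So $V=x^k\partial_z$.

*The function $\beta$ vanishes at exactly one point.* Move this point to $0$. Then $z(t)=e^{\mu t+\nu}$, so $V(Vz/z)=0$. Write $\beta=z^{j+1}e^{kh}$ with $j\ge0$, and change $x$ as before. Now $Vz=x^kz^{j+1}$ and $V(x^kz^j)=0$. So
$$V=x^kz^j\Bigl(z\partial_z-\frac jk\,x\partial_x\Bigr).$$
This is (ii), with $(m,n)=(k,j)/\gcd(k,j)$. ∎

*Proof of Theorem A(1).* Let $\mathfrak g$ be the complex span of the vector fields of $G$. It is non-abelian, so it is not nilpotent by Lemma 4.2. By Engel's theorem it contains $A,B$ with $[A,B]=B\ne0$.

By Propositions 4.3 and 3.1, we may assume that $X=D_q$ and that $E$ is a non-central element of $\mathfrak g$. The action of $T$ gives a grading
$$\mathfrak g=\bigoplus_{k\in\mathbb Z}\mathfrak g_k,\qquad \mathfrak g_k=\{V\in\mathfrak g:[E,V]=kV\}.$$
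After exchanging $x$ and $y$ if necessary, there is a nonzero $V\in\mathfrak g_k$ with $k>0$. Normalize it as $V=F^{k/m}\Theta$ by Lemma 5.1.

**Claim.** *If a nonzero $V'\in\mathfrak g_l$ commutes with $V$, then $m\mid l$ and $V'\in\mathbb C\,F^{l/m}\Theta$.*

By Lemma 4.2, $V'=hV$ with $h$ meromorphic of weight $l-k$, and $Vh=0$. Write $h=x^{l-k}g(z)$ with $g$ meromorphic on $\mathbb C$. In case (i), $g$ is constant. In case (ii), $mzg'=n(l-k)g$, so $g=cz^{n(l-k)/m}$. The exponent must be an integer, so $m\mid l-k$. This proves the claim.

The subalgebra $\mathfrak n_+=\bigoplus_{l>0}\mathfrak g_l$ is nilpotent, hence abelian. By the claim,
$$\mathfrak n_+=\operatorname{span}\{F^r\Theta:r\in S\}$$
for a finite nonempty set $S$ of positive integers.

By Lemma 4.2, every element of $\mathfrak g_0$ has the form $h(z)E$. The bracket
$$[hE,V]=khV-(Vh)E$$
lies in $\mathfrak g_k=\mathbb CV$. Since $E\wedge V\not\equiv0$, we get $Vh=0$, so $h$ is constant. Thus
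$$\mathfrak g_0=\mathbb CE. \tag{5.1}$$

If no negative weight occurs, then $\mathfrak g=\mathbb CE\oplus\mathfrak n_+$. This is the Lie algebra of the group (I) or (II). As $G$ is generated by its one-parameter subgroups, it lies in that group.

Suppose instead that there is a nonzero $V'\in\mathfrak g_l$ with $l<0$. It does not commute with $V$, since otherwise the claim would give $V'z$ a pole along $x=0$. Both $V$ and $V'$ lie in $[\mathfrak g,\mathfrak g]$. So this algebra is non-abelian, hence not nilpotent. Therefore $\mathfrak g$ is not solvable, and it contains a subalgebra $\mathfrak s\cong\mathfrak{sl}_2(\mathbb C)$.

The resulting action of $SL_2(\mathbb C)$ has no one-dimensional orbit, since such an orbit would be compact. It therefore has an open orbit, and its quotient is a point. By the slice theorem, $X\cong SL_2(\mathbb C)\times_KN$ with $K$ reductive of positive dimension.

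The case $K=SL_2(\mathbb C)$ would give $X\cong\mathbb C^2$. So $\dim K=1$ and $X\cong SL_2(\mathbb C)/K$. Since $X$ is simply connected, $K$ is connected and is a maximal torus. Thus $X$ is the quadric $xy=z^2-1$, we have $d=2$, and $\mathfrak s=\mathfrak{so}_3(\mathbb C)$ acts linearly.

In these new coordinates we again have $E\in\mathfrak g$ and $\mathfrak g_1\ne0$, so (5.1) holds again. Every irreducible $SO_3(\mathbb C)$-module has a nonzero vector of weight zero. Hence the module $\mathfrak g$ is irreducible, and $\mathfrak g=\mathfrak s$. This is case (III). ∎

*Proof of Theorem A(2).* The first assertion is Lemma 4.2. Write $G\cong(S^1)^j\times\mathbb R^k$. If $j\ge1$, Proposition 3.1 lets us assume that $X=D_q$ and that $iE$ generates a circle in $G$. By Lemma 4.2, every vector field of $G$ is $h(z)E$ with $h$ entire. So $G\subset H$. The real flow of $h(z)E$ is periodic only if $h$ is a purely imaginary constant. Hence $j=1$. ∎

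*Proof of Corollary B.* The groups (I) and (II) are semidirect products $\mathbb C^*\ltimes\mathbb C^{|S|}$ with distinct nonzero weights of one sign. So they embed in some $G_N$, as does $\mathbb R^k$. Necessity therefore follows from Theorem A.

Conversely, $G_N$ acts on $D_p$ as the group (I) with $S=\{1,\dots,N\}$. The real flows of $iE,zE,\dots,z^kE$ give an action of $S^1\times\mathbb R^k$. If $d=2$, then $D_p$ is isomorphic to the quadric in (III). ∎

## 6. Proof of Theorem C

We use Nevanlinna theory and Jacobians, following Ahern and Rudin [AR] and [AKL]. To reach degrees $2$ and $3$ we keep track of a pointwise inequality between coordinates, in addition to their characteristic functions.

For a meromorphic function $f$ on $\mathbb C^2$, put $\ell(f)=\log^+|f|$. Let $M(f)$ be the mean of $\ell(f)$ over the sphere of radius $r$. Asymptotic statements refer to $r\to\infty$ outside a set of finite measure. We use the following standard facts for entire $f,g$ with $g\not\equiv0$.

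- **(N1)** Each of $M(f+g)$, $M(fg)$, $M(f/g)$ is at most $M(f)+M(g)+O(1)$. If $f$ is nonconstant, then $\log r=O(M(f))$.
- **(N2)** $M(\partial_jf)\le3M(f)+O(\log r)$. See [AR], or [AKL, §4].
- **(N3)** If $f$ is nonconstant and $F$ is a transcendental entire function of one variable, then $M(F(f))/M(f)\to\infty$.

We recall the proof of (N3). Choose $c$ so that $F-c$ has infinitely many zeros. For any $N$, write $F-c=PF_1$ with $P$ a polynomial of degree $N$ and $F_1$ entire. The means of $\log|F_1(f)|$ are bounded below. Also $M(1/P(f))\le M(1/(F(f)-c))+O(1)$, because $F_1$ is bounded on $\{|P|\le1\}$. Since $M(g)-M(1/g)$ is the mean of $\log|g|$, we get
$$NM(f)=M(P(f))+O(1)\le M(F(f))+O(1).$$

Call a holomorphic map $\gamma=(x,y,z):\mathbb C^2\to D_p$ of generic rank two *$x$-dominant* if
$$\tfrac32\ell(z)\le\ell(x)+\eta$$
for a continuous function $\eta\ge0$ whose spherical means are $o(M(x))$. Define *$y$-dominant* symmetrically. The equation $xy=p(z)$ gives the pointwise bound
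$$d\,\ell(z)\le\ell(x)+\ell(y)+O(1). \tag{6.1}$$

Such maps exist. Choose a root $z_0$ of $p$, and take
$$y=\zeta_1,\qquad z=z_0+\zeta_1e^{\zeta_2},\qquad x=p(z)/\zeta_1.$$
Then $M(y)=o(M(z))$, and (6.1) shows that this map is $x$-dominant.

Call a nontrivial element of $O_1$ or $O_2$ *admissible*, unless $d=2$ and it is a linear shear $z\mapsto z+cx$ or $z\mapsto z+cy$.

**Lemma 6.1.** *Let $\gamma$ be $x$-dominant and let $\psi\in O_1$ be admissible. Then $\psi\circ\gamma=(x,y',z')$ is $y$-dominant, and $M(z')\ge(\frac32-o(1))M(z)$.*

*Proof.* We have $z'=e^{a(x)}z+b(x)$ and $M(z)\le(\frac23+o(1))M(x)$.

*Suppose $a\not\equiv0$ or $b$ is transcendental.* We claim that $M(x)=o(M(z'))$. If $a\not\equiv0$, use
$$dx\wedge dz'=e^{a(x)}\,dx\wedge dz\not\equiv0.$$
By (N1) and (N2), $M(e^{a(x)})=O(M(x)+M(z'))$, and (N3) proves the claim. If $a\equiv0$, the claim follows from (N3) and $M(b(x))\le M(z)+M(z')+O(1)$.

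Now (6.1), applied to $(x,y',z')$, gives $M(z')=O(M(y'))$. It also gives $y$-dominance, with error term $\ell(x)+O(1)$. The growth estimate follows from the claim.

*Suppose $a\equiv0$ and $b$ is a polynomial of degree $\nu\ge1$.* Pointwise,
$$\nu\,\ell(x)\le\max\{\ell(z'),\ell(z)\}+O(1).$$
At points where the maximum is $\ell(z)$, dominance gives $\nu\ell(x)\le\frac23\ell(x)+\frac23\eta+O(1)$, and so $\nu\ell(x)\le2\eta+O(1)$. Thus everywhere
$$\nu\,\ell(x)\le\ell(z')+2\eta+O(1).$$
Taking means gives $M(z')\ge(1-o(1))M(x)$, which implies the growth estimate. Substituting into (6.1) gives
$$\Bigl(d-\frac1\nu\Bigr)\ell(z')\le\ell(y')+2\eta+O(1).$$
Admissibility ensures that $d-1/\nu\ge\frac32$. Taking means shows that $M(x)=O(M(y'))$. So the last inequality is $y$-dominance. ∎

Apply Lemma 6.1 and its mirror image alternately, starting from a map that is dominant in the appropriate variable. Each step increases $M(z)$ by a factor of at least $\frac32-o(1)$. This proves:

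**Corollary 6.2.** *If $\psi$ is a nonempty product of admissible elements taken alternately from $O_1$ and $O_2$, then $z\circ\psi\ne z$.*

*Proof of Theorem C.* **The group structure.** For $d\ge3$, Corollary 6.2 gives $\mathrm{OS}(D_p)=O_1*O_2$.

Let $p=z^2-1$. The linear shears are the two root subgroups of $L$, so they generate $L$. The group $L$ contains $T$ and the involution $w(x,y,z)=(y,x,-z)$, and $wO_1w=O_2$. Hence $L$ and $J$ generate $\mathrm{OS}(D_p)$.

Let $B_0$ be the Borel subgroup generated by $T$ and the linear shears in $O_1$. Since $L=B_0\sqcup B_0wB_0$ and $w\notin J$, we have $L\cap J=B_0$.

A nontrivial element of the kernel of $L*_{B_0}J\to \mathrm{OS}(D_p)$ cannot be conjugate into a factor. So it is conjugate to a cyclically reduced word. By the Bruhat decomposition we may take this word to be
$$g=wj_1\cdots wj_n,\qquad n\ge1,\quad j_i\in J\setminus B_0.$$
Then $g^2$ is an alternating product of elements of $w(J\setminus B_0)w$ and $J\setminus B_0$. The torus $T$ normalizes $O_1$ and $O_2$ and preserves admissibility. So $g^2$ acts as $\tau\psi$, with $\tau\in T$ and $\psi$ as in Corollary 6.2. Since $z\circ\tau=z$, this is not the identity. Hence the kernel is trivial.

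**Lie subgroups.** We use [KL, Theorem 1.4]: if a topological group is the amalgamated product of two closed subgroups over their intersection, then every continuous homomorphic image of a Lie group with finitely many components is conjugate into one factor.

Our factors are closed in the compact-open topology. For $L$ this holds because $D_p$ spans $\mathbb C^3$. For $O_1$ and $J$, restrict to two lines $\{y=0,\ z=z_i\}$ with $p(z_i)=0$. This shows that convergence of the maps forces convergence of the coefficients $\lambda$, $e^{a}$ and $b$. By Hurwitz's theorem the limit automorphism has the same form. The case of $O_2$ is symmetric. This proves the conjugacy statements.

Finally, let $d\ge3$, and assume by symmetry that $G\subset O_1$. All vector fields of $G$ are tangent to the fibres of $x$. In Theorem A(1), by contrast, the vector fields span the tangent space at a general point. So the identity component of $G$ is abelian.

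The group $O_1$ is torsion-free, being an extension of one vector space by another. So $G$ has no nontrivial compact subgroup. A maximal compact subgroup meets every component of $G$, so $G$ is connected. Hence $G\cong\mathbb R^k$. ∎
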